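\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ham}{\mathsf H}
\newcommand{\cost}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nonlinear Dirac ground states and their nonrelativistic limit on arbitrary noncompact quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat the nonrelativistic limit of nonlinear Dirac ground states on finite noncompact metric graphs without any geometric assumption. The ground levels converge at the sharp rate $c^{-2}$, uniformly over all graphs. On every graph other than the line, ground states cannot escape to infinity and converge, along subsequences, to Schr\"odinger ground states. For almost all edge lengths, Dirac ground states exist for large $c$ if and only if Schr\"odinger ground states exist. A first-order expansion of the level shows that this equivalence can fail at exceptional lengths. For every $c$ and every frequency in the gap, we also find the optimal pendant length that guarantees a ground state, and we settle existence under the topological condition~(H). The proofs replace the indefinite action by a minimization problem for a scalar potential.
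\end{abstract}

\section{Introduction and main results}\label{Sec1}

This paper concerns ground states of the nonlinear Dirac equation
\begin{equation}\label{NLD}
-ic\sigma_1\psi'+mc^2\sigma_3\psi-\omega\psi=g(|\psi|)\psi\quad\text{in }\G,
\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
with Kirchhoff-type vertex conditions. The mass $m>0$ is fixed, $c>0$ is the speed of light, and $|\omega|<mc^2$. By a \emph{graph} $\G$ we always mean a connected metric graph with finitely many edges, at least one of which is a half-line. When $c\to\infty$ and $\omega-mc^2\to\nu/(2m)<0$, the formal limit of \eqref{NLD} is the nonlinear Schr\"odinger equation with Kirchhoff conditions,
\begin{equation}\label{NLS}
-u''-\nu u=2m\,g(|u|)u\quad\text{in }\G .
\end{equation}
We ask on which graphs ground states of \eqref{NLD} exist and converge to those of \eqref{NLS}.

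For \eqref{NLS} with a power nonlinearity, existence depends on both the topology and the edge lengths. This was shown for prescribed mass by Adami, Serra and Tilli \cite{AST1,AST2}, and for prescribed frequency by De Coster et al.\ \cite{DDGS,DDGST}. A graph satisfies condition~(H) if every point is the origin of two injective curves of infinite length with at most countably many common points. Such a graph has no ground state unless it is the line or a tower of bubbles. In contrast, ground states exist on a line with one pendant, a signpost, a tadpole and a $3$-fork, and on any graph with a long pendant.

Borrelli, Carlone and Tentarelli \cite{BCT1,BCT2} studied bound states of \eqref{NLD} on graphs, including a nonrelativistic limit for nonlinearities localized on the bounded edges; see \cite{CG} for localized problems with prescribed mass. The results closest to ours are those of Gu, Ruzhansky, Wei and Yang \cite{GRWY} and of Yang \cite{Yang}. In \cite{Yang}, a sufficiently long pendant is shown to lower the Dirac level below that of the line, for fixed $c$. The main theorem of \cite{GRWY} gives existence, compactness and convergence of ground states as $c\to\infty$ on graphs with a sufficiently long pendant. Its proof applies whenever the Schr\"odinger level is strictly below the line level \cite[Proposition~5.6]{GRWY}. On a general graph, that paper gives an upper bound for the limit of the levels and an alternative between compactness and escape along a half-line.

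We assume throughout that
\begin{itemize}
\item[$(g_1)$] $g\in C([0,\infty))$ is nondecreasing, $g(0)=0<g(s)$ for $s>0$, and $g(s)\to\infty$ as $s\to\infty$;
\item[$(g_2)$] $g(s)\le C(1+s^{p-2})$ for some $p>2$.
\end{itemize}
These conditions are weaker than those of \cite[Theorem~1.1]{GRWY} and \cite{Yang}, which include differentiability and the Ambrosetti--Rabinowitz condition. They allow $g(s)=s^{p-2}$ for every $p>2$, and $g(s)=\log(1+s)$. Put
\[
G(s)=\int_0^sg(t)t\,dt,\qquad \hat G(s)=\tfrac12g(s)s^2-G(s).
\]
Let $Y=Y^+\oplus Y^-$ be the form domain of the Dirac operator, $\Phi$ the action \eqref{Phi}, and $\HH$ the space of continuous $H^1$ functions on $\G$. The ground levels are those of \cite{GRWY}:
\begin{gather*}
d_{c,\omega}=\inf_{\xi\in Y^+\setminus\{0\}}\Gamma(\xi),\qquad
\Gamma(\xi)=\sup_{t\ge0,\ \eta\in Y^-}\Phi(t\xi+\eta),\\
s_\G=\inf_{w\in\HH\setminus\{0\}}\max_{t\ge0}J(tw),\qquad
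J(w)=\frac12\int_\G(|w'|^2-\nu|w|^2)-2m\int_\G G(|w|).
\end{gather*}
A \emph{ground state} is a nonzero solution of \eqref{NLD} with $\Phi=d_{c,\omega}$, or of \eqref{NLS} with $J=s_\G$. We always have $s_\G\le s_\R$.

Fix $\nu<0$ and put $\delta_0=-\nu/(2m)$. A sequence $(c_n,\omega_n)$ with $|\omega_n|<mc_n^2$ is \emph{admissible} if
\[
c_n\to\infty,\qquad \beta_n:=mc_n^2-\omega_n-\delta_0\to0 .
\]
We write $d_n=d_{c_n,\omega_n}$ and $\rho_n=c_n^{-2}+|\beta_n|$, and let $\K$ be the union of the bounded edges.

A graph is \emph{folded} if it is obtained from two copies of $[0,\infty)$ by choosing $0\le x_1<\dots<x_k$, $k\ge1$, and identifying the two points of coordinate $x_j$ for each $j$. The case $x_1=0$ gives the line and the towers of bubbles. If $x_1>0$, the graph has two pendants of equal length.

\begin{Thm}\label{T1}
Let $\G$ be any graph and let $(c_n,\omega_n)$ be admissible.
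\begin{itemize}
\item[(a)] There is $C$, independent of $n$ and of $\G$, such that $|d_n-s_\G/(2m)|\le C\rho_n$.
\item[(b)] Suppose that $\G$ is not the line. Let $\psi_n=(u_n,v_n)^T$ be any ground states of \eqref{NLD}, for $n$ in an infinite set. Then:
\begin{itemize}
\item[(i)] $\psi_n$ is bounded in $H^1$ and in $L^\infty$, and $\|v_n\|_{H^1}=O(c_n^{-1})$;
\item[(ii)] $\{u_n\}$ is relatively compact in $H^1$, and its limit points as $n\to\infty$ are ground states of \eqref{NLS};
\item[(iii)] $|\psi_n(x)|\le Ce^{-\kappa\operatorname{dist}(x,\K)}$, with $C,\kappa>0$ independent of $n$.
\end{itemize}
\item[(c)] If \eqref{NLS} has no ground state, then \eqref{NLD} has none for large $n$. If $s_\G<s_\R$, or if $\G$ is folded, then \eqref{NLD} has a ground state for all large $n$.
\end{itemize}
\end{Thm}

The line must be excluded in (b) because of translations. Parts (b) and (c) include the case $s_\G=s_\R$, where the level alone does not prevent escape. It is natural to expect the converse of the first assertion in (c). This converse is true generically and false in general.

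\begin{Thm}\label{T2}
\begin{itemize}
\item[(a)] Fix $m,\nu,g$ and a combinatorial graph. For all lengths of the bounded edges outside a nowhere dense set of Lebesgue measure zero, the following are equivalent:
\begin{itemize}
\item[(1)] \eqref{NLS} has a ground state;
\item[(2)] along every admissible sequence, \eqref{NLD} has a ground state for all large $n$;
\item[(3)] along some admissible sequence, \eqref{NLD} has a ground state for infinitely many $n$.
\end{itemize}
\item[(b)] Let $2m=1$, $\nu=-1$ and $g(s)=s^{p-2}$ with $p$ large. There is a graph on which \eqref{NLS} has a ground state, while \eqref{NLD} with $\omega=mc^2+\nu/(2m)$ has none for all large $c$.
\end{itemize}
\end{Thm}

The example in (b) rests on the first relativistic correction. Let $\mathcal M$ be the set of positive ground states of \eqref{NLS} on $\G$, and let $Q_0$ be the positive even ground state on $\R$. For a positive function $u$ on $\G$ or on $\R$, put
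\[
I(u)=\int(\delta_0-g(u))u'^2,\qquad
\mathcal R_n(u)=\frac{\beta_n}2\|u\|_2^2+\frac{I(u)}{8m^2c_n^2}.
\]

\begin{Thm}\label{T3}
Let $(c_n,\omega_n)$ be admissible. On the line, $d_n=s_\R/(2m)+\mathcal R_n(Q_0)+o(\rho_n)$ and $I(Q_0)>0$, so the rate in Theorem~\ref{T1}(a) is sharp. If $\G$ is not the line and $\mathcal M\ne\emptyset$, then $\mathcal M$ is compact in $H^1$ and the following hold.
\begin{itemize}
\item[(a)] We have $d_n\le s_\G/(2m)+\min_{\mathcal M}\mathcal R_n+o(\rho_n)$, with equality along the indices for which \eqref{NLD} has a ground state.
\item[(b)] Suppose $s_\G=s_\R$, and put $\theta_n=\rho_n^{-1}(\min_{\mathcal M}\mathcal R_n-\mathcal R_n(Q_0))$. For large $n$, equation \eqref{NLD} has a ground state if $\limsup\theta_n<0$, and has none if $\liminf\theta_n>0$.
\end{itemize}
\end{Thm}

Part (b) does not decide the degenerate case $\theta_n\to0$, which occurs for instance on towers of bubbles. For relativistic corrections in other Dirac models, see \cite{CGZ,Meng}.

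Our geometric results do not require $c$ to be large. We describe both equations by a parameter
\[
\alpha=(\eps,\delta)\in\mathcal P:=\{\eps\ge0,\ \delta>0,\ \eps\delta<2m\},\qquad b:=2m-\eps\delta>0 .
\]
If $\eps>0$, the problem with parameter $\alpha$ is \eqref{NLD} with $c^{-2}=\eps$ and $mc^2-\omega=\delta$; this covers the whole gap. If $\eps=0$, it is \eqref{NLS} with $\nu=-2m\delta$. Define
\begin{gather}
\Ham(u,z)=\frac b2z^2-\frac\delta2u^2+G\bigl(\sqrt{u^2+\eps z^2}\bigr),\label{Ham}\\
\A(E)=\bigl|\{(u,z)\in[0,\infty)^2:\Ham(u,z)\le E\}\bigr|,\qquad
L_*(\alpha)=\max_{E>0}\frac{\A(E)-2\A(0)}{E}.\label{Lstar}
\end{gather}
A \emph{pendant} of length $L$ is an interval $[0,L]$ in $\G$ which starts at a vertex of degree one and meets the rest of $\G$ only at $L$. Let $\G_{N,L}$ consist of one such pendant and $N$ half-lines issuing from its endpoint $L$.

\begin{Thm}\label{T4}
Fix any $\alpha\in\mathcal P$.
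\begin{itemize}
\item[(a)] If $\G$ has a pendant of length $L\ge L_*(\alpha)$, then its ground level is strictly below that of the line, and a ground state exists. If $L<L_*(\alpha)$, then $\G_{N,L}$ has no ground state for large $N$.
\item[(b)] If $\G$ satisfies (H), then its ground level equals that of the line. A ground state exists if and only if $\G$ is the line or a tower of bubbles.
\item[(c)] On a line with one pendant, a signpost, a tadpole or a $3$-fork, with arbitrary edge lengths, the ground level is strictly below that of the line, and a ground state exists.
\end{itemize}
\end{Thm}

In (c), the tadpole is a loop with a half-line attached, the signpost is a loop connected to a line by a bounded edge, and the $3$-fork has three pendants and one half-line at a common vertex. For $\eps=0$ and powers, (b) and (c) are known \cite{DDGS,DDGST}. For powers with $p\ge3$, existence in (c) for large $c$ is \cite[Corollary~1.3]{GRWY}.

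\begin{Cor}\label{C5}
The conclusions of \cite[Theorem~1.1]{GRWY}, namely existence for large $n$, convergence of the levels and (i)--(iii) above, hold on all graphs with a pendant of length $L$ if and only if $L\ge L_*(0,\delta_0)$. For $g(s)=s^{p-2}$, $p>2$, this length is $\ell_p/\sqrt{-\nu}$, where $\ell_p$ is the sufficient constant of \cite[Proposition~5.8]{GRWY}.
\end{Cor}

Our method identifies the ground level with the least cost of a potential that creates an eigenvalue at or below $\omega$. This is a problem of Keller type \cite{Keller}. Its connection with nonlinear Dirac equations, for powers on $\R^d$, is due to Dolbeault, Gontier, Pizzichillo and Van Den Bosch \cite{DGPV}. Eliminating the lower component, as in the min-max principle of Talman \cite{Talman} and of Dolbeault, Esteban and S\'er\'e \cite{DES}, makes the constraint scalar. The counting of preimages from \cite{AST1} then becomes available, through a pointwise inequality of Modica--Mortola type. To exclude escape, we show that it forces an exact relation for a Dirichlet-to-Neumann number, and that this relation implies $s_\G<s_\R$ unless $\G$ is the line. Dirichlet-to-Neumann maps were used for Schr\"odinger states of large mass in \cite{BMP}.

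Section~\ref{Sec2} fixes the setting. Section~\ref{Sec3} develops the minimization over potentials. Theorems~\ref{T1} and \ref{T3} are proved in Section~\ref{Sec4}, and the remaining results in Section~\ref{Sec5}.

\textbf{Notation.} Integrals without a domain are taken over $\G$, and $|S|$ is the measure of $S$. Vertices of degree two are inserted or suppressed freely. In particular, we may assume that $\K$ has positive length.

\section{Functional setting and line profiles}\label{Sec2}

\subsection{The Dirac operator and the nonlinearity}

The operator $\D=-ic\sigma_1\frac d{dx}+mc^2\sigma_3$ acts on spinors $(u,v)^T$ that are $H^1$ on each edge, with $u$ continuous on $\G$ and $\sum\pm v=0$ at each vertex. The sum runs over the incident edge ends, with the sign $+$ at initial points and $-$ at final points. Reversing an edge changes the sign of $v$ on it.

We use the following facts from \cite{BCT1}; see also \cite[Section~2.1]{GRWY}. The operator $\D$ is self-adjoint and has no spectrum in $(-mc^2,mc^2)$. For $2\le q<\infty$, the space $Y=\operatorname{dom}|\D|^{1/2}$ embeds continuously in $L^q$, and compactly in $L^q$ of each compact subgraph.

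Let $Y^\pm$ be the positive and negative spectral subspaces. We view $Y$ as a real Hilbert space with norm $\|\phi\|=\||\D-\omega|^{1/2}\phi\|_2$. By $(g_2)$, the action
\begin{equation}\label{Phi}
\Phi(\phi)=\tfrac12\|\phi^+\|^2-\tfrac12\|\phi^-\|^2-\int G(|\phi|)
\end{equation}
is of class $C^1$ on $Y$.

For $V\ge0$ put $G^*(V)=\max_{s\ge0}\bigl(\frac12Vs^2-G(s)\bigr)$. The derivative of the expression in parentheses is $s(V-g(s))$. Hence
\begin{equation}\label{Young}
\tfrac12Vs^2\le G(s)+G^*(V),\qquad\text{with equality if and only if }V=g(s).
\end{equation}
The function $G^*$ is finite, convex, zero at $0$ and positive elsewhere. Thus $\hat G=G^*\circ g$ is nondecreasing, positive on $(0,\infty)$ and unbounded. It follows that $2G(s)/s^2$, whose derivative is $4\hat G(s)/s^3$, increases strictly from $0$ to $\infty$.

A \emph{potential} is a measurable function $V\ge0$ of finite \emph{cost}
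\[
\cost(V)=\int G^*(V).
\]
Since $2G(s)\le g(s)s^2$, inequality \eqref{Young} gives $V\le g(s)+2s^{-2}G^*(V)$. Therefore, for all $s,\eta>0$ and measurable $S\subset\G$,
\begin{equation}\label{equi}
\int_SV\le g(s)|S|+2s^{-2}\cost(V),\qquad \int(V-\eta)_+\le C_\eta\,\cost(V).
\end{equation}
In particular, potentials of bounded cost are locally equi-integrable.

We also note that $g(ts)=g(s)$ cannot hold for all small $s$ unless $t=1$, since iteration would give $g(s)=0$. Consequently, for a positive $u\in\HH$ and $t>0$,
\begin{equation}\label{sign}
\int\bigl(g(u)-g(tu)\bigr)u^2\ \text{ has the strict sign of }1-t\quad\text{if }t\neq1 .
\end{equation}

\subsection{A common system and its line profiles}

Fix $\alpha\in\mathcal P$. For $\eps>0$, the substitution $z=icv$ turns $(\D-\omega)\psi=V\psi$ into
\begin{equation}\label{sys}
u'=(b+\eps V)z,\qquad z'=(\delta-V)u,\qquad u\text{ continuous},\qquad \sum\pm z=0\text{ at each vertex},
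\end{equation}
and $|\psi|$ into $r=(|u|^2+\eps|z|^2)^{1/2}$. The \emph{nonlinear system} is \eqref{sys} with $V=g(r)$ and $u,z\in H^1$ on each edge. It is equivalent to \eqref{NLD} if $\eps>0$, and to \eqref{NLS} if $\eps=0$. We call $\int\hat G(r)$ the \emph{action} of a solution. It equals $\Phi(\psi)$ in the first case and $J(u)/(2m)$ in the second.

Real solutions satisfy $u'=\partial_z\Ham$ and $z'=-\partial_u\Ham$, with $\Ham$ as in \eqref{Ham}. Thus $\Ham(u,z)$ is constant on each edge, and a direct calculation gives
\begin{equation}\label{Maup}
\hat G(r)=u'z-\Ham(u,z)-\tfrac12(uz)'.
\end{equation}
For $E\ge0$, let $A_E$ be the unique positive root of $\Ham(s,0)=E$. Then $g(A_E)>\delta$. For $0\le s\le A_E$, let $\zeta_E(s)\ge0$ be the unique root of $\Ham(s,\zeta_E(s))=E$, so that $\A(E)=\int_0^{A_E}\zeta_E$. Away from the origin, $\nabla\Ham\ne0$ on $\{\Ham=E\}$. By separation of variables, a solution on this regular curve is determined by its value at one point, although $g$ is only continuous.

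Write $A=A_0$ and $\zeta=\zeta_0$. From $b\zeta^2=\delta s^2-2G(\sqrt{s^2+\eps\zeta^2})$ we obtain
\begin{equation}\label{zeta}
\zeta(s)\le\sqrt{\delta/b}\,s,\qquad \zeta(s)/s\to\sqrt{\delta/b}\quad\text{as }s\to0,
\end{equation}
locally uniformly in $\alpha$.

\begin{Lem}\label{Lline}
The nonlinear system on $\R$ has a solution $(Q,Z)$ such that $Q$ is even, positive and strictly decreasing on $[0,\infty)$, $Q(0)=A$, and $Z=-\operatorname{sgn}(x)\zeta(Q)$. With $R=(Q^2+\eps Z^2)^{1/2}$, its action is
\[
\mu^\infty(\alpha):=\int_\R\hat G(R)=2\A(0).
\]
We have $Q+|Z|\le Ce^{-\kappa|x|}$, locally uniformly in $\alpha$. On a half-line, every real $H^1$ solution with $u>0$ equals $(Q,Z)(\cdot-y)$ for some $y\in\R$.
\end{Lem}
\begin{proof}
The curve $\{\Ham=0,\ u>0\}$ is a single orbit, and both of its ends tend to the origin. By \eqref{zeta}, $|u'|\le Cu$ on it, so the orbit is defined on all of $\R$. This gives $(Q,Z)$, and \eqref{Maup} gives the action.

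Choose $s_0>0$ such that $b\zeta(s)\ge\kappa s$ on $[0,s_0]$, with $\kappa>0$. The set $\{Q\ge s_0\}$ has length at most $\mu^\infty/\hat G(s_0)$, and $|Q'|\ge\kappa Q$ outside it. This proves the decay. Finally, an $H^1$ solution on a half-line tends to zero, so $\Ham=0$ along it.
\end{proof}

\section{Dirac ground states and optimal potentials}\label{Sec3}

Throughout this section, $\G$ and $\alpha\in\mathcal P$ are fixed.

\subsection{Binding potentials}

For a potential $V$, let $\HH_V$ be the Hilbert space of continuous functions on $\G$ that are locally absolutely continuous on the edges and satisfy
\[
\|u\|_V^2:=\int\Bigl(\frac{|u'|^2}{b+\eps V}+\delta|u|^2\Bigr)<\infty .
\]
If $V$ is bounded or $\eps=0$, then $\HH_V=\HH$. On a path $S$ of length one,
\[
\Bigl(\int_S|u'|\Bigr)^2\le\int_S(b+\eps V)\int_S\frac{|u'|^2}{b+\eps V}.
\]
By \eqref{equi}, it follows that $\|u\|_\infty\le C\|u\|_V$ and that $u$ vanishes at infinity. Weak convergence in $\HH_V$ therefore implies bounded pointwise convergence. Since $(V-\eta)_+\in L^1$ for each $\eta>0$, the functional $\int V|u|^2$ is finite and weakly continuous on $\HH_V$. Put
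\[
q_V(u)=\|u\|_V^2-\int V|u|^2 .
\]
We call $V$ \emph{binding} if $q_V(u)\le0$ for some $u\in\HH_V\setminus\{0\}$, and we define
\[
\mu=\mu_\G(\alpha)=\inf\{\cost(V):V\text{ is binding}\}.
\]
A binding potential of cost $\mu$ is \emph{optimal}. Since $q_V(|u|)\le q_V(u)$, nonnegative test functions suffice.

If $(u,z)$ solves \eqref{sys} and $u\in\HH_V$, integration by parts gives
\begin{equation}\label{weak}
\int\bigl(z\bar w'+(\delta-V)u\bar w\bigr)=0\qquad(w\in\HH_V).
\end{equation}
The terms at infinity vanish along a sequence, because $z\bar w\in L^1$. In particular $q_V(u)=0$. Thus \emph{every nonzero solution of the nonlinear system gives a binding potential $g(r)$, whose cost is the action of the solution.} A \emph{positive solution} for $V$ is a solution of \eqref{sys} with $0<u\in\HH_V$.

\begin{Lem}\label{Llin}
\begin{itemize}
\item[(a)] If $V$ is binding, then $\tau V$ has a positive solution for some $\tau\in(0,1]$.
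\item[(b)] If $V$ is optimal, then $q_V\ge0$, and the functions with $q_V(u)=0$ are the multiples of one positive solution.
\item[(c)] Every positive solution for a potential $V$ satisfies
\[
\|z\|_\infty\le\|u\|_\infty\int(V-\delta)_+,\qquad
\|u\|_V^2\le2\|u\|_\infty^2\int(V-\delta/2)_+ .
\]
\end{itemize}
\end{Lem}
\begin{proof}
(a) For $0<\tau\le1$, let $\lambda(\tau)$ be the maximum of $\tau\int V|u|^2/\|u\|_{\tau V}^2$ over $\HH_V\setminus\{0\}$. It is attained by weak continuity. If $\tau\le\tau'$, then $\|u\|_{\tau'V}^2\le\|u\|_{\tau V}^2\le(\tau'/\tau)\|u\|_{\tau'V}^2$, and hence
\[
(\tau'/\tau)\lambda(\tau)\le\lambda(\tau')\le(\tau'/\tau)^2\lambda(\tau).
\]
Thus $\lambda$ is continuous and tends to zero at $0$. As $\lambda(1)\ge1$, we have $\lambda(\tau)=1$ for some $\tau\le1$. A nonnegative maximizer $u$ solves \eqref{sys} for $\tau V$, with $z=u'/(b+\eps\tau V)$.

Suppose that $u$ vanishes at a point. Then the outgoing values of $z$ at that point are nonnegative and have sum zero, so they all vanish. Uniqueness for the linear system and connectedness give $u\equiv0$. Hence $u>0$.

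(b) By convexity, $\cost(\tau V)\le\tau\cost(V)$, and $\cost(V)>0$. So $\tau=1$ in (a), and $q_V\ge0$. If $w\ne0$ is real and $q_V(w)=0$, then $|w|$ is a maximizer and has no zeros. The null space of $q_V$ is therefore one-dimensional.

(c) Let $x$ be an interior point of an edge with $z(x)\ne0$. Test \eqref{weak} with the function $w=\min\{(u-u(x))_+,t\}/t$, where $t>0$. This gives
\[
\frac1t\int_{\{u(x)<u<u(x)+t\}}|z||u'|\le\|u\|_\infty\int(V-\delta)_+ .
\]
Since $u$ is strictly monotone near $x$, the lower limit of the left side as $t\to0$ is at least $|z(x)|$. The second estimate follows from $\|u\|_V^2=\int Vu^2\le\frac12\|u\|_V^2+\int(V-\delta/2)_+u^2$.
\end{proof}

The next lemma is the source of our lower bounds for $\mu$.

\begin{Lem}\label{Lcal}
For all $V,u,z\ge0$ and $u'\in\R$,
\begin{equation}\label{cal}
\frac12\Bigl(\frac{u'^2}{b+\eps V}+(\delta-V)u^2\Bigr)+G^*(V)\ge|u'|z-\Ham(u,z),
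\end{equation}
with equality if and only if $|u'|=(b+\eps V)z$ and $V=g(\sqrt{u^2+\eps z^2})$. Consequently, if $0\le u\in\HH_V$, $q_V(u)\le0$ and $\max u=A$, then
\begin{equation}\label{count}
\cost(V)\ge\int|u'|\zeta(u)=\int_0^An_u(s)\zeta(s)\,ds,\qquad n_u(s)=\#u^{-1}(s).
\end{equation}
In particular, $\mu_\R=\mu^\infty$.
\end{Lem}
\begin{proof}
Combine $\frac{u'^2}{2(b+\eps V)}\ge|u'|z-\frac12(b+\eps V)z^2$ with \eqref{Young}. To obtain \eqref{count}, take $z=\zeta(u)$, integrate, and use the area formula. On $\R$ we have $n_u\ge2$ on $(0,A)$, so $\mu_\R\ge\mu^\infty$. The potential $g(R)$ gives equality.
\end{proof}

\subsection{Existence of optimal potentials}

\begin{Pro}\label{Pex}
We have $\mu\le\mu^\infty$. If $\mu<\mu^\infty$, then an optimal potential exists. Every optimal potential has the form $g(r)$ for a solution $(u,z)$ of the nonlinear system with $u>0$. In particular, it is bounded and positive.
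\end{Pro}
\begin{proof}
On $\R$, put $W=g(R)+\eta\mathbf 1_{[-1,1]}$ with $\eta>0$. Then $q_W(Q)<0$ and $\cost(W)=\mu^\infty+O(\eta)$. The strict inequality persists for a compactly supported cutoff of $Q$. Restrict $W$ to the support of this cutoff, and place both functions on a half-line of $\G$. This gives bounded binding potentials of cost at most $\mu^\infty+O(\eta)$.

Suppose that $\mu<\mu^\infty$. By Lemma~\ref{Llin}(a), there is a minimizing sequence $V_k$ with positive solutions $(u_k,z_k)$. Normalize them by $\max u_k=u_k(x_k)=1$. Lemma~\ref{Llin}(c) and \eqref{equi} give
\begin{equation}\label{bd}
\|z_k\|_\infty+\int\bigl((b+\eps V_k)z_k^2+\delta u_k^2\bigr)\le C .
\end{equation}
The $V_k$ are locally equi-integrable, so $(u_k,z_k)$ is equicontinuous on each edge by \eqref{sys}. After extraction, $V_k\rightharpoonup V$ in $L^1_{\rm loc}$ and $(u_k,z_k)\to(u,z)$ locally uniformly on the closed edges. The limit solves \eqref{sys} and satisfies \eqref{bd}. By convexity, $\cost(V)\le\mu$. Hence $u\in\HH_V$ and $q_V(u)=0$.

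If $x_k$ has a bounded subsequence, then $u\ne0$ and $V$ is optimal. Otherwise $x_k\to\infty$ on one half-line, along a subsequence. The same argument, applied after translation by $x_k$, then gives a binding potential on $\R$ of cost at most $\mu<\mu^\infty$. This contradicts Lemma~\ref{Lcal}.

Now let $V$ be optimal, with positive solution $(u,z)$. By Lemma~\ref{Llin}(c), $r\in L^2\cap L^\infty$, and $0<\int Vr^2<\infty$. The function $\chi(t)=\int g(tr)r^2$ is continuous and nondecreasing, with $\chi(0)=0$ and $\chi(\infty)=\infty$. Let $t_0>0$ be the largest root of $\chi(t)=\int Vr^2$. For $t>t_0$, put $W=g(tr)$ and $V_\tau=(1-\tau)V+\tau W$. By dominated convergence, as $\tau\downarrow0$,
\[
\frac{q_{V_\tau}(u)}\tau=-\int(W-V)\Bigl(u^2+\eps z^2\frac{b+\eps V}{b+\eps V_\tau}\Bigr)\longrightarrow-\int(W-V)r^2<0 .
\]
So $V_\tau$ is binding for small $\tau$. Optimality and convexity give $\cost(g(tr))\ge\cost(V)$, and this remains true at $t=t_0$. By the choice of $t_0$,
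\[
\int\Bigl(G^*(V)+G(t_0r)-\tfrac12Vt_0^2r^2\Bigr)=\cost(V)-\cost(g(t_0r))\le0 .
\]
The equality case of \eqref{Young} shows that $V=g(t_0r)$ almost everywhere. Thus $t_0(u,z)$ solves the nonlinear system.
\end{proof}

\subsection{Identification of the ground level}

\begin{Pro}\label{Pid}
We have $\mu=d_{c,\omega}$ if $\eps>0$, and $\mu=s_\G/(2m)$ if $\eps=0$. A ground state exists if and only if an optimal potential exists. Every ground state has least action among the nonzero solutions. Up to a constant phase, it has $u>0$ and $z$ real.
\end{Pro}
\begin{proof}
Let $\eps=0$. If $q_V(w)\le0$, then \eqref{Young} gives $J(tw)/(2m)\le\frac{t^2}2q_V(w)+\cost(V)\le\cost(V)$. Conversely, suppose that $J(tw)$ is maximal at $t=t_0$. Then $V=g(t_0|w|)$ satisfies $q_V(w)=0$ and $\cost(V)=J(t_0w)/(2m)$. Hence $\mu=s_\G/(2m)$.

Let $\eps>0$. Put $B_V(\phi)=\|\phi^+\|^2-\|\phi^-\|^2-\int V|\phi|^2$. This form is negative definite on $Y^-$, and $\Phi\le\frac12B_V+\cost(V)$ by \eqref{Young}.

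\emph{Step 1: $d_{c,\omega}\le\mu$.} By Proposition~\ref{Pex} and the first paragraph of its proof, there are bounded binding potentials with cost arbitrarily close to $\mu$. By Lemma~\ref{Llin}(a), we may assume that such a potential $V$ has a positive solution. Then $\psi=(u,-iz/c)^T$ lies in $\operatorname{dom}\D$ and in the kernel of $B_V$. So $\psi^+\ne0$, and $B_V(t\psi+\eta)=B_V(\eta)\le0$ for $\eta\in Y^-$. Hence $\Gamma(\psi^+)\le\cost(V)$.

\emph{Step 2: $d_{c,\omega}\ge\mu$.} Fix $\xi\in Y^+$ with $\|\xi\|=1$. We first show, as in \cite{SW}, that $\Gamma(\xi)$ is attained. It is positive, since $\Phi(t\xi)>0$ for small $t>0$. If $\Phi(t_j\xi+\eta_j)\ge0$, then $\|\eta_j\|\le t_j$. Suppose that $t_j\to\infty$. A subsequence of $\xi+\eta_j/t_j$ converges weakly and almost everywhere to a nonzero limit. Fatou's lemma then gives $t_j^{-2}\int G(|t_j\xi+\eta_j|)\to\infty$, a contradiction. So maximizing sequences are bounded, and weak upper semicontinuity gives a maximizer $\psi=t\xi+\eta$ with $t>0$.

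Put $V=g(|\psi|)$. Since $\Phi'(\psi)$ vanishes on $\R\xi\oplus Y^-$, the vector $\psi$ is $B_V$-orthogonal to this space. Therefore
\[
\cost(V)=\int\hat G(|\psi|)=\Gamma(\xi),\qquad B_V\le0\ \text{ on }\R\xi\oplus Y^- .
\]
By $(g_2)$, $(V-s)_+\in L^2$ for every $s>0$. Hence the nonnegative operator $K$ on $Y$ defined by $(K\phi,\phi)=\int V|\phi|^2$ is compact. Write $K_{\pm\pm}$ for its blocks with respect to $Y^+\oplus Y^-$. For $\tau\in[0,1]$ and $\phi\in Y^+$,
\[
\max_{\eta\in Y^-}B_{\tau V}(\phi+\eta)=\|\phi\|^2-(T_\tau\phi,\phi),\qquad
T_\tau=\tau K_{++}-\tau^2K_{+-}(1+\tau K_{--})^{-1}K_{-+}.
\]
The operators $T_\tau$ are compact, self-adjoint and norm continuous in $\tau$. Moreover, $T_0=0$ and $(T_1\xi,\xi)\ge1$. So $1$ is an eigenvalue of $T_\tau$ for some $\tau\in(0,1]$. Adding the maximizing $\eta$ to an eigenvector gives a nonzero $\phi$ in the kernel of $B_{\tau V}$.

By $(g_2)$, $V\phi\in L^2$. Hence $\phi\in\operatorname{dom}\D$ and $(\D-\omega)\phi=\tau V\phi$. The upper component $u$ of $\phi$ is nonzero by \eqref{sys}, and $q_{\tau V}(u)=0$. Thus $\mu\le\cost(\tau V)\le\Gamma(\xi)$.

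\emph{Step 3.} For any $\eps\ge0$, a nonzero solution gives a binding potential whose cost is its action. So its action is at least $\mu$, with equality exactly when that potential is optimal. The remaining assertions follow from Proposition~\ref{Pex} and Lemma~\ref{Llin}(b).
\end{proof}

From now on, a \emph{positive ground state} is a ground state $(u,z)$ with $u>0$.

\begin{Cor}\label{Cfold}
A folded graph has a ground state for every $\alpha\in\mathcal P$.
\end{Cor}
\begin{proof}
Put $(Q,Z)|_{[0,\infty)}$ on both copies of $[0,\infty)$. Since $Z(0)=0$, this is a solution, and its action is $\mu^\infty$. It is a ground state if $\mu=\mu^\infty$. Otherwise Proposition~\ref{Pex} applies.
\end{proof}

\section{Nonrelativistic compactness and the first correction}\label{Sec4}

\subsection{Estimates that are uniform in the graph}

\begin{Lem}\label{Lbd}
Let $P\subset\mathcal P$ be compact. There is $C=C(m,g,P)$ such that every positive ground state, on any graph and for any $\alpha\in P$, satisfies $C^{-1}\le\|u\|_\infty\le C$ and $\|z\|_\infty\le C$.
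\end{Lem}
\begin{proof}
Put $V=g(r)$. Since $\cost(V)\le\mu^\infty\le C$, Lemma~\ref{Llin}(c) gives $\|z\|_\infty\le C\|u\|_\infty$. Let $S$ be a simple path of length $\ell$ starting at a maximum point of $u$. By \eqref{sys} and \eqref{equi},
\[
\int_S|u'|\le C\|u\|_\infty\bigl(\ell+\ell g(s)+s^{-2}\bigr).
\]
Choose $s$ large and then $\ell$ small, so that the right side is at most $\frac12\|u\|_\infty$. Then $\ell\,\hat G(\frac12\|u\|_\infty)\le\mu^\infty$, which bounds $\|u\|_\infty$ from above. Finally, $q_V(u)=0$ forces $\sup V>\delta$, and $r\le C\|u\|_\infty$. This gives the lower bound.
\end{proof}

\begin{Pro}\label{PLip}
Let $P\subset\mathcal P$ be compact. There is $C=C(m,g,P)$ such that
\[
|\mu_\G(\alpha)-\mu_\G(\alpha')|\le C|\alpha-\alpha'|
\]
for all graphs $\G$ and all $\alpha,\alpha'\in P$.
\end{Pro}
\begin{proof}
Suppose first that there is a positive ground state at $\alpha$. Put $V=g(r)$ and $S=\{V>\delta/2\}$. Then $V\le C$ and $|S|\le\cost(V)/G^*(\delta/2)\le C$. The identity $q_V(u)=0$ gives $\|u\|_{H^1}^2\le C\int_Su^2$. Indicating the parameter by a superscript, we obtain
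\[
q_V^{\alpha'}(u)\le C|\alpha-\alpha'|\,\|u\|_{H^1}^2\le C_1|\alpha-\alpha'|\int_Su^2 .
\]
Thus $V+C_1|\alpha-\alpha'|\mathbf 1_S$ is binding at $\alpha'$. Since $G^*$ is locally Lipschitz, it follows that $\mu_\G(\alpha')\le\mu_\G(\alpha)+C|\alpha-\alpha'|$. This case includes $\G=\R$.

If there is no ground state at $\alpha$, then $\mu_\G(\alpha)=\mu^\infty(\alpha)$, and
\[
\mu_\G(\alpha')\le\mu^\infty(\alpha')\le\mu_\G(\alpha)+C|\alpha-\alpha'| .
\]
Exchanging $\alpha$ and $\alpha'$ completes the proof.
\end{proof}

\subsection{Ground states do not escape}

Let $e$ be a half-line of $\G$ with origin $o$, and put $\G'=\G\setminus(e\setminus\{o\})$. After inserting a vertex if necessary, $\G'$ has positive length. Its Dirichlet-to-Neumann number is
\[
\Lambda_e=\min\Bigl\{\int_{\G'}(w'^2-\nu w^2):\ w\in\HH(\G')\text{ real},\ w(o)=1\Bigr\}.
\]
If $\G$ is the line, then $\Lambda_e=\sqrt{-\nu}$.

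\begin{Lem}\label{LDtN}
If $\Lambda_e=\sqrt{-\nu}$ and $\G$ is not the line, then $s_\G<s_\R$.
\end{Lem}
\begin{proof}
Rescaling the lengths and $g$, we may assume that $\nu=-1$ and $2m=1$. The minimizer $\phi$ satisfies $0<\phi\le1$, $\phi''=\phi$ on the edges, and the Kirchhoff conditions away from $o$. It is strictly convex on each edge. Put
\[
f(t)=\int_{\{\phi<t\}}\phi,\qquad 0\le t\le1 .
\]
Integrating the equation and changing variables, we find that $f$ is absolutely continuous, that $f(1)=\Lambda_e=1$, and that for all but finitely many $t$,
\begin{equation}\label{flux}
f(t)=\sum_{\phi(x)=t}|\phi'(x)|,\qquad f'(t)=t\sum_{\phi(x)=t}\frac1{|\phi'(x)|}.
\end{equation}
By the Cauchy--Schwarz inequality, $ff'\ge t\,n_\phi(t)^2\ge t$ on $(\inf\phi,1)$. Integration over $(t,1)$ gives $f(t)\le t$ there, and $f=0$ below $\inf\phi$. Hence $f(t)\le t$ on $[0,1]$.

Suppose that $f(t)\equiv t$. Then $\inf\phi=0$ and $n_\phi=1$ almost everywhere. A simple path from $o$ to infinity already carries every value of $\phi$, so it is all of $\G'$, and $\G$ is the line. Therefore $f(t)<t$ on some interval.

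By \eqref{zeta}, we can choose $y>0$ such that $\frac34Q_0\le Q_0'\le Q_0$ on $(-\infty,-y]$. Put $U(t)=Q_0(\log t-y)$, and define
\[
w=Q_0(\cdot-y)\ \text{ on }e,\qquad w=U(\phi)\ \text{ on }\G' .
\]
For $\sigma>0$, let $k(t)=G(\sigma U(t))/t$. Since $tU'\ge\frac34U$ and $2G(s)\le g(s)s^2$,
\[
t^2k'(t)=g(\sigma U)\sigma^2U\,tU'-G(\sigma U)\ge\tfrac14g(\sigma U)\sigma^2U^2>0 .
\]
Using \eqref{flux} and integrating by parts, we obtain
\begin{align*}
\int_{\G'}(w'^2+w^2)&=\int_0^1\Bigl(U'^2f+\frac{U^2}tf'\Bigr)dt=U(1)^2+\int_0^1\Bigl(U'-\frac Ut\Bigr)^2f\,dt,\\
\int_{\G'}G(\sigma w)&=\int_0^1kf'\,dt=k(1)-\int_0^1k'f\,dt .
\end{align*}
The boundary terms at $0$ vanish because $f\le t$ and $U(0+)=0$. With $t$ in place of $f(t)$, the same formulas give the corresponding integrals of $Q_0$ over $(-\infty,-y)$. Hence $w\in\HH$, and for every $\sigma>0$,
\[
J_\G(\sigma w)\le J_\R(\sigma Q_0)-\int_0^1k'(t)\bigl(t-f(t)\bigr)dt<J_\R(\sigma Q_0)\le s_\R .
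\]
Since the maximum of $J_\G$ on this ray is attained at some $\sigma>0$, the lemma follows.
\end{proof}

Put $\alpha_0=(0,\delta_0)$. In the next proposition, $\eps_n=0$ is allowed.

\begin{Pro}\label{Pcomp}
Suppose that $\G$ is not the line. Let $\alpha_n\to\alpha_0$ in $\mathcal P$, and let $(u_n,z_n)$ be positive ground states at $\alpha_n$. Then
\begin{equation}\label{decay}
u_n+|z_n|+|u_n'|+|z_n'|\le Ce^{-\kappa\operatorname{dist}(x,\K)} .
\end{equation}
A subsequence converges in $H^1$ on every edge to a positive ground state at $\alpha_0$.
\end{Pro}
\begin{proof}
Put $V_n=g(r_n)$. By Lemma~\ref{Lbd} and \eqref{sys}, the functions $u_n$, $z_n$ and their derivatives are uniformly bounded. On a half-line $e$, Lemma~\ref{Lline} gives $(u_n,z_n)=(Q_n,Z_n)(\cdot-y_n)$, where $(Q_n,Z_n)$ is the line profile at $\alpha_n$. We claim that $\sup y_n<\infty$.

Suppose instead that $y_n\to\infty$ along a subsequence. Then
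\[
\mu^\infty(\alpha_n)\ge\mu_\G(\alpha_n)=\int_{\G'}\hat G(r_n)+\mu^\infty(\alpha_n)-\int_{-\infty}^{-y_n}\hat G(R_n),
\]
and the last integral tends to zero. Hence $\int_{\G'}\hat G(r_n)\to0$, and Proposition~\ref{PLip} gives $s_\G=s_\R$. The functions $r_n$ are uniformly Lipschitz on the edges, so $V_n\to0$ uniformly on $\G'$. Consequently, uniformly in real $w\in\HH(\G')$,
\[
\int_{\G'}\Bigl(\frac{w'^2}{b_n+\eps_nV_n}+(\delta_n-V_n)w^2\Bigr)=\frac{1+o(1)}{2m}\int_{\G'}(w'^2-\nu w^2).
\]
In particular, the form on the left is positive definite for large $n$. By \eqref{weak}, $u_n$ minimizes it among the functions with the value $a_n=u_n(o)$ at $o$. Integration by parts and the vertex condition at $o$ show that the minimum is $a_nZ_n(-y_n)$. Therefore
\[
\frac{Z_n(-y_n)}{Q_n(-y_n)}\longrightarrow\frac{\Lambda_e}{2m}.
\]
By \eqref{zeta}, the same quotient tends to $\sqrt{\delta_0/(2m)}=\sqrt{-\nu}/(2m)$. So $\Lambda_e=\sqrt{-\nu}$, and Lemma~\ref{LDtN} contradicts $s_\G=s_\R$. This proves the claim.

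The claim and Lemma~\ref{Lline} give \eqref{decay}. By the Arzel\`a--Ascoli theorem and \eqref{sys}, a subsequence converges in $C^1$ on compact parts of the edges. By \eqref{decay}, it converges in $H^1$. The limit solves the nonlinear system at $\alpha_0$. Its action is $\lim\mu_\G(\alpha_n)=\mu_\G(\alpha_0)$, and it is nonzero by Lemma~\ref{Lbd}. So it is a ground state with $u\ge0$, and $u>0$ by Proposition~\ref{Pid}.
\end{proof}

The last paragraph of this proof also shows that $(Q_n,Z_n)\to(Q_0,Z_0)$ in $H^1(\R)$.

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}.}
Put $\alpha_n=(c_n^{-2},\delta_0+\beta_n)$. Part (a) follows from Propositions~\ref{Pid} and \ref{PLip}. By Proposition~\ref{Pid}, each ground state is a constant phase times $(u_n,-iz_n/c_n)^T$, where $(u_n,z_n)$ is a positive ground state. So Proposition~\ref{Pcomp} gives (b).

Since \eqref{NLS} has a ground state on the line, (b) implies the first assertion of (c). If $s_\G<s_\R$, then $\mu_\G(\alpha_n)<\mu^\infty(\alpha_n)$ for large $n$ by Proposition~\ref{PLip}, and Proposition~\ref{Pex} applies. Folded graphs are covered by Corollary~\ref{Cfold}.\hfill$\square$

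\subsection{Expansion of the level}

\begin{Lem}\label{Lexp}
Let $\G$ be any graph and let $\alpha_n,\alpha_n'\to\alpha_0$. Suppose that positive ground states $(u_n,z_n)$ at $\alpha_n$ converge in $H^1$ to a positive ground state $(u,z)$ at $\alpha_0$. Then
\[
\mu_\G(\alpha_n')\le\mu_\G(\alpha_n)+\frac{\delta_n'-\delta_n}2\|u\|_2^2+\frac{\eps_n'-\eps_n}{8m^2}I(u)+o(|\alpha_n'-\alpha_n|).
\]
\end{Lem}
\begin{proof}
Put $V_n=g(r_n)$ and $F_n(t)=q^{\alpha_n'}_{g(tr_n)}(u_n)$. Recall that $b+\eps V=2m+\eps(V-\delta)$ and $q^{\alpha_n}_{V_n}(u_n)=0$. The mean value theorem in $\alpha$ gives
\begin{equation}\label{F1}
F_n(1)=(\delta_n'-\delta_n)\|u\|_2^2+\frac{\eps_n'-\eps_n}{4m^2}I(u)+o(|\alpha_n'-\alpha_n|).
\end{equation}
Each $F_n$ is continuous, and $F_n(t)\to\int(g(u)-g(tu))u^2$. By \eqref{sign}, there are $t_n\to1$ with $F_n(t_n)=0$ for large $n$. So $W_n=g(t_nr_n)$ is binding at $\alpha_n'$.

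We have $|z_n|+|u_n'|\le Cu_n$. This holds on the half-lines by \eqref{zeta}, and on $\K$ because $u_n\to u>0$ uniformly. Since $W_n-V_n$ does not change sign and $\eps_n,\eps_n'\to0$,
\[
F_n(1)=F_n(1)-F_n(t_n)=\int(W_n-V_n)\bigl(u_n^2+O(\eps_n')u_n'^2\bigr)=(1+o(1))\int(W_n-V_n)r_n^2 .
\]
Apply \eqref{Young} at $s=t_nr_n$ to both $W_n$ and $V_n$. This gives
\[
\mu_\G(\alpha_n')-\mu_\G(\alpha_n)\le\cost(W_n)-\cost(V_n)\le\frac{t_n^2}2\int(W_n-V_n)r_n^2=\bigl(\tfrac12+o(1)\bigr)F_n(1).
\]
Together with \eqref{F1}, this proves the lemma.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T3}.}
Let $\alpha_n=(c_n^{-2},\delta_0+\beta_n)$. On the line, apply Lemma~\ref{Lexp} from $\alpha_0$ to $\alpha_n$ and from $\alpha_n$ to $\alpha_0$, using the centered profiles. This gives
\begin{equation}\label{lineexp}
\mu^\infty(\alpha_n)=\frac{s_\R}{2m}+\mathcal R_n(Q_0)+o(\rho_n).
\end{equation}
Since $2m(\delta_0-g(Q_0))=Q_0''/Q_0$, integration by parts yields
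\begin{equation}\label{IQ}
I(Q_0)=\frac1{6m}\int_\R\frac{Q_0'^4}{Q_0^2}>0 .
\end{equation}

On any other graph, $\mathcal M$ is compact by Proposition~\ref{Pcomp} with the constant parameter $\alpha_0$. It suffices to prove (a) along a further subsequence of any given subsequence. Choose minimizers of $\mathcal R_n$ in $\mathcal M$, and extract a subsequence converging to some $u$. Then $\min_{\mathcal M}\mathcal R_n=\mathcal R_n(u)+o(\rho_n)$, and Lemma~\ref{Lexp} from $\alpha_0$ to $\alpha_n$ gives the upper bound.

If ground states exist at $\alpha_n$, a subsequence of the positive ones converges to some $u\in\mathcal M$. Lemma~\ref{Lexp} from $\alpha_n$ to $\alpha_0$ gives $d_n\ge s_\G/(2m)+\mathcal R_n(u)+o(\rho_n)$. This proves (a).

If $s_\G=s_\R$, then (a) and \eqref{lineexp} give $d_n-\mu^\infty(\alpha_n)\le\rho_n(\theta_n+o(1))$, with equality along the indices for which a ground state exists. By Proposition~\ref{Pex}, the left side is never positive, and a ground state exists when it is negative. This proves (b).\hfill$\square$

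\section{Geometric conditions and exceptional lengths}\label{Sec5}

\subsection{The optimal pendant length}

\noindent\textbf{Proof of Theorem~\ref{T4}(a).}
The function $\A$ is continuous on $[0,\infty)$ and unbounded. As $E\to\infty$, we have $A_E^2=o(E)$ and $b\zeta_E^2\le2E+\delta A_E^2$, so $\A(E)=o(E)$. The quotient in \eqref{Lstar} tends to $-\infty$ as $E\to0$. Hence its maximum $L_*$ is positive and is attained at some $E>0$, which we now fix.

The level arcs of $\Ham$ at positive levels are regular and transversal to the axes. By the coarea formula, $\A$ is $C^1$ on $(0,\infty)$, and $\A'(E)$ is the integral of $|\nabla\Ham|^{-1}$ along the arc in one quadrant. This is the time taken by the flow from $(A_E,0)$ to $(0,-\zeta_E(0))$. At the maximum, $\A'(E)=L_*$.

We thus have a solution on $[0,L_*]$ with $z(0)=0$ and $u(L_*)=0$. By \eqref{Maup},
\[
\int_0^{L_*}\hat G(r)=\A(E)-EL_*=2\A(0)=\mu^\infty .
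\]
Place $u$ and $V=g(r)$ at the free end of a pendant of length $L\ge L_*$, and extend both by zero. Then $q_V(u)=0$ and $\cost(V)=\mu^\infty$. This potential is not optimal, because optimal potentials are positive. Hence $\mu<\mu^\infty$, and a ground state exists.

Now let $L<L_*$ and $N\ge2$. Suppose that $\G_{N,L}$ has a positive ground state, and let $o$ be the central vertex. On each half-line, $u=Q(\cdot\pm y)$, where $y\ge0$ is determined by $Q(y)=u(o)$. If $y>0$ and the minus sign occurs on one half-line, then this half-line and any other one together carry action at least $\mu^\infty$. This is impossible, since the pendant carries positive action. So $u$ decreases on all half-lines.

Put $\sigma=u(o)/\max u$. Applied to a multiple of $u$, inequality \eqref{count} gives $N\int_0^{\sigma A}\zeta\le\mu^\infty$. Hence $\sigma\to0$ as $N\to\infty$. Next, take the multiple $\tilde u$ of $u$ with maximum $A_E$. For large $N$, its values on the half-lines are at most $\sigma A_E\le A$, so $\Ham(\tilde u,0)\le0$ there. Integrate \eqref{cal} for $\tilde u$ and the optimal potential, with $z=\zeta_E(\tilde u)$ on the pendant and $z=0$ elsewhere. We obtain
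\[
\mu^\infty\ge\mu\ge\int_{\sigma A_E}^{A_E}\zeta_E-EL\longrightarrow\A(E)-EL=\mu^\infty+E(L_*-L)\qquad(N\to\infty).
\]
This is a contradiction for large $N$.\hfill$\square$

\medskip\noindent\textbf{Proof of Corollary~\ref{C5}.}
Combine Theorem~\ref{T4}(a) at $\alpha_0$ with Theorem~\ref{T1}. For powers and $\nu=-1$, the constant $\ell_p$ is by definition the unique length for which the positive Neumann--Dirichlet solution has the action of the line soliton. The solution on $[0,L_*]$ constructed above has this property. The case of general $\nu$ follows by scaling.\hfill$\square$

\subsection{Topological conditions}

\begin{Lem}\label{Lfold}
Suppose that a real solution of the nonlinear system has $u>0$, $\Ham(u,z)=0$ on every edge, and action $\mu^\infty$. Then $\G$ is folded.
\end{Lem}
\begin{proof}
On each edge, $u$ is a piece of a translate of $Q$, and $|z|=\zeta(u)$. Insert vertices at the points where $u=A$, and orient each edge in the direction of increasing $u$. At a vertex with $u<A$, all incident values of $|z|$ are equal and positive. By the vertex condition, equally many edges enter and leave it.

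There are no directed cycles, and all half-lines point inward. So the edges split into edge-disjoint directed paths from infinity to $\{u=A\}$. Each path carries half of the line profile, with action $\mu^\infty/2$. Hence there are exactly two paths. Parametrize both by the coordinate $x\ge0$ with $u=Q(x)$. They meet only at finitely many vertices, where their coordinates agree, and they meet at least once because $\G$ is connected.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{T4}(b) and (c).}
(b) Let $u$ be as in \eqref{count}, and apply (H) at a maximum point of $u$. This gives $n_u(s)\ge2$ for all but countably many $s\in(0,A)$. Hence $\mu=\mu^\infty$.

Suppose that $V$ is optimal, and normalize its positive solution by $\max u=A$. Then equality holds in \eqref{count}, and so almost everywhere in \eqref{cal}. This means that $|z|=\zeta(u)$ and $V=g(r)$. By Lemma~\ref{Lfold}, $\G$ is folded. Condition (H) excludes vertices of degree one, so $x_1=0$. The converse is Corollary~\ref{Cfold}.

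(c) We adapt the constructions of \cite{AST1,AST2}. Let $h:\G\to[0,\infty)$ be continuous and piecewise affine, with no constant piece. Suppose that all but finitely many $t>0$ have either exactly two preimages, with $|h'|=1$, or exactly one, with $|h'|=\frac12$. Suppose also that the second case occurs on an interval.

Put $u=Q\circ h$ and $V=g(R\circ h)$. Since $\sum_{h=t}|h'|^{-1}=2$, the integrals $\cost(V)$ and $\int(\delta-V)u^2$ have the same values as on the line. Since $\sum_{h=t}|h'|\le2$, with strict inequality on an interval, the derivative term is strictly smaller. Thus $\cost(V)=\mu^\infty$ and $q_V(u)<0$. By Lemma~\ref{Llin}(b), $V$ is not optimal, so $\mu<\mu^\infty$. It remains to choose $h$.
\begin{itemize}
\item On a line with one pendant, $h$ increases from $0$ at the tip, with slope $\frac12$ on the pendant and slope $1$ on the half-lines.
\item On the loop of a signpost or a tadpole, $h$ is the distance from the point opposite the vertex. On the signpost, it continues with slope $\frac12$ on the connecting edge and slope $1$ on the half-lines. On the tadpole, it continues with slope $\frac12$ on the half-line.
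\item On a $3$-fork with pendant lengths $\ell_1\le\ell_2$ and $\ell_3$, let $h$ increase from $0$ at the tip of the second pendant, with slope $\frac12$ over the length $\ell_2-\ell_1$. It increases toward the vertex with slope $1$ on the rest of this pendant and on the first one. It increases away from the vertex with slope $1$ on the third pendant and on the initial length $\ell_3$ of the half-line, and with slope $\frac12$ afterwards.\hfill$\square$
\end{itemize}

\subsection{Generic edge lengths}

\noindent\textbf{Proof of Theorem~\ref{T2}(a).}
On every graph, (2) implies (3), and (3) implies (1) by Theorem~\ref{T1}(c). Let $\mathbf l$ be the vector of lengths of the bounded edges, and let $\Omega$ be the set of $\mathbf l$ with $s_\G<s_\R$. For $\mathbf l\in\Omega$, a slight increase of an optimal potential gives $V$ and $u$ with $\cost(V)<\mu^\infty$ and $q_V(u)<0$. These inequalities persist under small dilations of the edges, so $\Omega$ is open.

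By Theorem~\ref{T1}(c), the implication from (1) to (2) can fail only if $\mathbf l\notin\Omega$, the graph is not folded, and there is a positive ground state $u$ of \eqref{NLS}. Its action is then $\mu^\infty$. By Lemma~\ref{Lfold}, $\Ham$ has a nonzero value $E_j$ on some bounded edge $e_j$.

Dilate this edge, of length $l_j$, by a factor $\lambda$, and transport $u$ to the new graph. The new functional satisfies
\[
J_\lambda(tu)=J(tu)+(\lambda^{-1}-1)\frac{t^2}2\int_{e_j}u'^2-(\lambda-1)\int_{e_j}\Bigl(\frac\nu2t^2u^2+2mG(tu)\Bigr).
\]
By \eqref{sign}, $t=1$ is the only maximizer of $J(tu)$. So the maximizers of $J_\lambda(tu)$ tend to $1$ as $\lambda\to1$. Since $2m\Ham=\frac12u'^2+\frac\nu2u^2+2mG(u)$, we get
\[
\max_{t\ge0}J_\lambda(tu)\le s_\R-(\lambda-1)\bigl(2m\,l_jE_j+o(1)\bigr).
\]
Hence every sufficiently small nonzero change of $l_j$ with the sign of $E_j$ moves $\mathbf l$ into $\Omega$.

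For a given $j$ and a given sign, the points $\mathbf l\notin\Omega$ with this property form a Borel set. On each line parallel to the $j$th axis, they are endpoints of components of an open set, so there are at most countably many. By Fubini's theorem, the set has measure zero. It is nowhere dense, because it lies in $\partial\Omega$.\hfill$\square$

\subsection{A graph on which the equivalence fails}

\noindent\textbf{Proof of Theorem~\ref{T2}(b).}
We work at $\alpha_0=(0,1)$, with $2m=1$, $g(s)=s^{p-2}$ and $p>3$. Then
\[
z=u',\qquad \zeta(s)^2=s^2\bigl(1-\tfrac2pg(s)\bigr),\qquad A=(p/2)^{1/(p-2)}.
\]
Let $\mathcal F_{k,\ell}$ consist of one half-line and $k$ pendants of length $\ell/k$, all attached at a vertex $o$. We take
\[
\ell_-:=\frac{\mu^\infty}{4\hat G(A)}\le\ell\le\ell_+:=\frac{2\mu^\infty}{\hat G(1)} .
\]
In Steps 1--3, $p$ is fixed, and $o(1)$ refers to $k\to\infty$, uniformly in $\ell$ and in the ground state.

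\emph{Step 1: the shape of ground states.} Let $u$ be a positive ground state, and put $a=u(o)\le A$. Lemma~\ref{Lbd} gives $u\le C$ and $|u''|\le Cu$, independently of $k$. Since $u'=0$ at the tips, we have $u=(1+o(1))a$ and $u'=o(1)$ on $\K$. On the half-line, $u=Q_0(\cdot-y)$, and the Kirchhoff condition reads
\begin{equation}\label{Kir}
Q_0'(-y)=\int_\K(1-g(u))u .
\end{equation}
Suppose that $y>0$. Then the left side is $\zeta(a)>0$. Hence $\int_\K u\ge\zeta(a)$ and $g(a)\le1+o(1)$. The function $\hat G$ is a multiple of $s^p$, the action is at most $\mu^\infty$, and $\zeta(s)/s$ is decreasing. Therefore
\[
(1-o(1))a^{p-1}\zeta(a)\le\int_\K u^p\le\int_{-\infty}^{-y}Q_0^p=\int_0^a\frac{s^p}{\zeta(s)}\,ds\le\frac{a^{p+1}}{p\,\zeta(a)} .
\]
This gives $1-\frac2pg(a)\le(1+o(1))/p$, which is impossible for large $k$ because $p>3$. Thus $y\le0$, and \eqref{Kir} gives $a\ge1-o(1)$.

\emph{Step 2: a threshold length.} For $\ell=\ell_+$, Step~1 shows that a ground state would have action at least $(2-o(1))\mu^\infty$. So none exists for large $k$.

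For $\ell=\ell_-$, let $w=Q_0$ on the half-line and $w=A$ on $\K$. Since $g(A)>1$, the potential $g(w)$ is binding. Its cost is $\frac34\mu^\infty$, so a ground state exists.

By scaling, a change of $\ell$ is equivalent to a change of $\nu$ on a fixed graph. Hence the set of $\ell$ with a ground state is closed, by Proposition~\ref{Pcomp} with $\eps_n=0$. The set of $\ell$ with $s_\G<s_\R$ is open. Let $\ell_k<\ell_+$ be the largest length in $[\ell_-,\ell_+]$ with a ground state. Then $s_\G=s_\R$ on $\G=\mathcal F_{k,\ell_k}$.

\emph{Step 3: the limit $k\to\infty$.} Let $u_k$ be any positive ground states on $\mathcal F_{k,\ell_k}$. Along a subsequence, $\ell_k\to\ell$ and $u_k(o)\to a\in[1,A]$. Passing to the limit in \eqref{Kir}, in the integral of \eqref{Maup} over the graph, and in the definition of $I$, we obtain
\[
\zeta(a)=\ell(g(a)-1)a,\qquad
\mu^\infty=\int_0^a\zeta+\frac\ell2\zeta(a)^2,\qquad
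I(u_k)\to\int_0^a(1-g(s))\zeta(s)\,ds .
\]
Since $\int_0^a\zeta\le\mu^\infty/2$, the second identity gives $\ell\zeta(a)^2\ge\mu^\infty$. The first then gives
\[
g(a)-1\le\frac{\zeta(a)^3}{a\mu^\infty}\le\frac{A^2}{\mu^\infty}.
\]
Consequently, for every choice of the $u_k$,
\[
\liminf_{k\to\infty}I(u_k)\ge\gamma_p:=\int_0^1(1-s^{p-2})\zeta(s)\,ds-(A-1)\frac{A^3}{\mu^\infty}.
\]

\emph{Step 4: the choice of $p$.} As $p\to\infty$, we have $A\to1$, $\zeta(s)\to s$ on $(0,1)$, and $\mu^\infty\to1$. Hence $\gamma_p\to\frac12$. On the other hand, \eqref{IQ} gives
\[
I(Q_0)=\frac23\int_0^A\frac{\zeta(s)^3}{s^2}\,ds\le\frac{A^2}3\longrightarrow\frac13 .
\]
Fix $p$ so large that $\gamma_p>I(Q_0)$. For large $k$, the graph $\mathcal F_{k,\ell_k}$ then satisfies $\mathcal M\neq\emptyset$, $s_\G=s_\R$ and $\min_{\mathcal M}I>I(Q_0)$. Apply Theorem~\ref{T3}(b) with $\beta_n=0$ to an arbitrary sequence $c_n\to\infty$. It shows that \eqref{NLD} has no ground state on this graph for all large $c$.\hfill$\square$

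\end{document}
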